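\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ques}[lem]{Question}

\def\a{\alpha} \def\b{\beta} \def\e{\varepsilon} \def\ld{\lambda}
\def\O{\Omega} \def\G{\Gamma} \def\De{\Delta}
\def\FF{\mathbb{F}} \def\CC{\mathbb{C}}
\def\PSL{\mathrm{PSL}} \def\PGL{\mathrm{PGL}} \def\SL{\mathrm{SL}} \def\GL{\mathrm{GL}}
\def\PSU{\mathrm{PSU}} \def\SU{\mathrm{SU}} \def\PSp{\mathrm{PSp}} \def\Sp{\mathrm{Sp}}
\def\PO{\mathrm{P}\Omega} \def\PG{\mathrm{PG}} \def\Sz{\mathrm{Sz}} \def\Ree{\mathrm{Ree}}
\def\f{\noindent}
\def\qed{\hfill $\Box$\par\medskip} \def\demo{\f{\bf Proof}\hskip10pt}

\begin{document}

\begin{center}
{\bf\large Uniform Cyclic Factorizations of\\ Finite Groups of Lie Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
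\end{center}

\begin{abstract}
Let $G$ be a finite group. A uniform cyclic factorization of $G$ is a sequence $H_1,\dots,H_k$ of cyclic subgroups such that all elements of $G$ have the same number of expressions $h_1\cdots h_k$ with $h_i\in H_i$. Kanai, Miyamoto, Nuida and Shinagawa asked whether every finite group has one, and proved this for solvable groups and alternating groups.

We give a positive answer for every simple group of Lie type other than $E_7(q)$ and $E_8(q)$. More generally, the answer is positive, with $k=O((\log|G|)^2)$, whenever no composition factor of $G$ is $E_7(q)$, $E_8(q)$ or one of twelve sporadic groups. The question remains open for these exceptions. The proof combines a first moment argument with permutation characters, finite polar spaces and the geometry of long root subgroups.
\end{abstract}

\section{Introduction}

A sequence $H_1,\dots,H_k$ of subgroups of a finite group $G$ is a {\em uniform factorization} of $G$ if all fibres of the multiplication map $H_1\times\cdots\times H_k\to G$ have the same size. If every $H_i$ is cyclic, it is a {\em uniform cyclic factorization}, or {\em UC-factorization}. In that case $k$ stored elements suffice to sample from $G$ with an exactly uniform distribution: one multiplies independent random powers of them. We write $\ld(G)$ for the least possible $k$, with $\ld(G)=\infty$ if there is none. Kanai, Miyamoto, Nuida and Shinagawa \cite{KMNS} introduced these factorizations and raised the following question.

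\begin{ques}\label{Q}
{\rm\cite[Question 1.1]{KMNS}} Is $\ld(G)$ finite for every finite group $G$?
\end{ques}

In \cite{KMNS} the question is answered for solvable groups and for alternating groups, and it is reduced to finding a uniform factorization of each nonabelian simple group into proper subgroups. That paper also collects the earlier results which give such factorizations. These include the Sylow factorizations of Holt and Rowley \cite{HR} for certain groups $\PSL(2,q)$, a construction of Lempken and van Trung \cite{LT} for $\PSL(n,q)$ with $(n,q-1)=1$, the work of Gonz\'alez Vasco, R\"otteler and Steinwandt \cite{GRS} on the Mathieu groups and some other small groups, and the products $G=HK$ classified by Liebeck, Praeger and Saxl \cite{LPS}. Two related problems concern minimal logarithmic signatures (see \cite{GRS,RA}) and mixable groups \cite{ABGV}. There the factors are arbitrary subsets and two-point distributions, respectively, so results on them do not in general give UC-factorizations.

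The main difficulty lies with the simple groups that are not a product of two proper subgroups. These include almost all unitary groups of odd dimension and most exceptional groups. Our procedure for them is as follows. We choose subgroups $H$ and $K$ whose permutation characters have few constituents in common. Uniformity then amounts to one linear equation for each common nontrivial constituent. We solve this equation by building a multiset of cosets of $H$, one prime factor of its size at a time, in which one member lies in a prescribed $K$-orbit and all others lie in the largest $K$-orbit.

Let $\mathcal{E}$ consist of the simple groups $E_7(q)$ and $E_8(q)$, together with
$$\mathrm{J}_1,\ \mathrm{J}_3,\ \mathrm{J}_4,\ \mathrm{Co}_2,\ \mathrm{Fi}_{23},\ \mathrm{Fi}_{24}',\ \mathrm{O'N},\ \mathrm{HN},\ \mathrm{Ly},\ \mathrm{Th},\ \mathbb{B},\ \mathbb{M}.$$

\begin{theorem}\label{main}
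Let $G$ be a finite group with no composition factor in $\mathcal{E}$. Then $G$ has a UC-factorization. Moreover, $\ld(G)\le c(\log|G|)^2$ for an absolute constant $c$.
\end{theorem}

In particular, Question~\ref{Q} is settled for all classical groups. We have not been able to treat the groups in $\mathcal{E}$, so Theorem~\ref{main} falls short of a complete answer. Together with Lemma~\ref{ext}, it gives the following reduction.

\begin{theorem}\label{main'}
Question~\ref{Q} has a positive answer if and only if every group in $\mathcal{E}$ has a UC-factorization.
\end{theorem}

\f{\bf Outline of the proof of Theorem~\ref{main}}: By Lemma~\ref{ext}, it is enough to treat a nonabelian simple group $T\notin\mathcal{E}$. We argue by induction on $|T|$. Thus in Sections 3--5 we may assume the following, where $G$ is $T$ or a quasisimple cover of $T$.
\begin{itemize}
\item[$(*)$] Every proper subgroup of $G$ with no composition factor in $\mathcal{E}$ has a UC-factorization.
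\end{itemize}
All the subgroups $H$ and $K$ chosen in those sections are of this kind. The alternating groups are covered by \cite[Section 5.2]{KMNS}. In Section 2 we prove a general criterion. It is applied to the classical, exceptional and sporadic groups in Theorems~\ref{classical}, \ref{exceptional} and \ref{sporadic}. By the classification of finite simple groups, these give the first assertion. The bound on $\ld(G)$ is proved in Section 6.

\section{A criterion for UC-factorizations}

For $H\le G$, set $e_H=|H|^{-1}\sum_{h\in H}h\in\CC G$. Then $H_1,\dots,H_k$ is a uniform factorization if and only if $e_{H_1}\cdots e_{H_k}=e_G$.

Throughout this section, $G$ acts transitively on $\O$, $H=G_\a$ and $K\le G$. We regard $\CC\O$ as the space of functions on $\O$ with its standard inner product. A {\em common constituent} is a nontrivial irreducible constituent of both $1_H^G$ and $1_K^G$. Given two $K$-orbits $\De_0,\De_1$ and a subgroup $C\le G$, set
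$$\sigma=\frac{|\O\setminus\De_0|}{|\De_0|},\qquad
\b(C)=\frac{|\{x\in\De_1\mid x^c\notin\De_0\ \text{for some}\ 1\ne c\in C\}|}{|\De_1|}.$$
The criterion is Theorem~\ref{crit}. It is proved in Section 2.1 and specialized in Section 2.2.

\begin{theorem}\label{crit}
Suppose that $H$ and $K$ have UC-factorizations and that $G\ne HK$. Suppose that every common constituent $V\le\CC\O$ has multiplicity one in both permutation characters, and that for each such $V$ there exist
\begin{itemize}
\item[\rm(1)] an integer $N=N_V=\ell_1\cdots\ell_w$, where the $\ell_i$ are primes, not necessarily distinct;
\item[\rm(2)] a $K$-invariant function $f$ with $f-\frac1N\in V$, and $K$-orbits $\De_0,\De_1$ on which $f$ takes the values $0,1$, respectively;
\item[\rm(3)] subgroups $C_i$ of order $\ell_i$ such that, with $M_i=\ell_1\cdots\ell_{i-1}$,
\begin{equation}\label{key}
\b(C_i)+(\ell_i-1)(M_i-1)\sigma<1\qquad(1\le i\le w).
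\end{equation}
\end{itemize}
Then $\ld(G)\le\sum_V\big(\ld(H)+\ld(K)+\log_2N_V\big)$.
\end{theorem}

\subsection{The proof of Theorem~\ref{crit}}

We first record some elementary facts, which are essentially contained in \cite{KMNS}.

\begin{lem}\label{ext}
{\rm(1)} If $R\trianglelefteq G$, then $\ld(G/R)\le\ld(G)\le\ld(G/R)+\ld(R)$. In particular, $\ld(G)\le\log_2|G|$ if $G$ is solvable.

{\rm(2)} If $G=HK$, then $\ld(G)\le\ld(H)+\ld(K)$.
\end{lem}
\demo The image in $G/R$ of a UC-factorization is a UC-factorization. Conversely, take a UC-factorization of $G/R$ and lift a generator of each factor, obtaining cyclic subgroups $H_1,\dots,H_k$ of $G$. Then $e_{H_1}\cdots e_{H_k}e_R=e_G$, which gives (1). In (2) we have $e_He_K=e_G$. \qed

\f{\bf Proof of Theorem~\ref{crit}:} Fix a common constituent $V$.

\medskip
{\it Step 1: Construct a multiset of $N$ points, with one member in $\De_1$ and all others in $\De_0$.}

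\medskip
Members are counted with multiplicity. Choose $g\in G$ with $\a^g\in\De_1$, and set $X_0=\{\a^g\}$. Suppose that $X_{i-1}$ has $M_i$ members, one in $\De_1$ and the others in $\De_0$. Let $k$ be a uniformly random element of $K$. For each member $x$, the point $x^k$ is uniformly distributed on the $K$-orbit of $x$.

Consider the event that $x^{kc}\notin\De_0$ for some $1\ne c\in C_i$. Its probability is $\b(C_i)$ if $x\in\De_1$, and at most $(\ell_i-1)\sigma$ if $x\in\De_0$. By Eq(\ref{key}), there is $k_i\in K$ for which none of these events occurs. Then the multiset
$$X_i=\{x^{k_ic}\mid x\in X_{i-1},\ c\in C_i\}$$
has one member in $\De_1$ and all others in $\De_0$. So $X_w$ is as required.

\medskip
{\it Step 2: Show that $e_Hm_Ve_K$ annihilates $V$, where $m_V=g\,k_1e_{C_1}\cdots k_we_{C_w}$.}

\medskip
Let $\delta_\a$ be the characteristic function of $\{\a\}$. Then $\delta_\a m_V$ is the uniform probability measure on $X_w$. Writing $f'=f-\frac1N$, we get
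$$\langle\delta_\a m_V,f'\rangle=\tfrac1N-\tfrac1N=0.$$
Both $Ve_H$ and $Ve_K$ have dimension one. The first is spanned by the projection $v$ of $\delta_\a$ to $V$, and the second by $f'$. Now $\langle vm_V,f'\rangle=\langle\delta_\a m_V,f'\rangle=0$. Since $e_K$ acts as an orthogonal projection, $vm_Ve_K=0$.

\medskip
{\it Step 3: Obtain the factorization.}

\medskip
We use the standard Fourier characterization of the uniform distribution (compare \cite{ABGV}). Let $z$ be the product of the elements $e_Hm_Ve_K$ over all common constituents $V$. There is at least one factor, as $G\ne HK$. A nontrivial irreducible module which is not a common constituent is annihilated by $e_H$ or by $e_K$. Hence $z$ annihilates every nontrivial irreducible module. It acts as $1$ on the trivial module, so $z=e_G$.

Replace $e_H$ and $e_K$ in $z$ by their shortest UC-factorizations, and move all group elements to the left by the rule $e_Ch=he_{C^h}$. As $h^{-1}e_G=e_G$ for all $h\in G$, the group elements may then be deleted. What remains is a UC-factorization satisfying the stated bound. \qed

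\subsection{Subgroups with two orbits}

To estimate $\b(C)$, we average over the conjugates of $C$.

\begin{lem}\label{average}
Let $A,B\subseteq\O$ be $K$-invariant and let $c\in G$. Then
$$\frac1{|G|}\sum_{g\in G}|A^{c^g}\cap B|=\frac{|A||B|}{|\O|}+\sum_\chi\frac{\chi(c)}{\chi(1)}\langle a_\chi,b_\chi\rangle,$$
where $\chi$ runs over the characters of the common constituents, and $a_\chi,b_\chi$ are the $\chi$-components of the characteristic functions of $A,B$. Moreover, $\sum_\chi|\langle a_\chi,b_\chi\rangle|\le\sqrt{|A||B|}$.
\end{lem}
\demo The central element $|G|^{-1}\sum_gc^g$ acts on the $\chi$-component of $\CC\O$ as the scalar $\chi(c)/\chi(1)$. The components of a $K$-invariant function are $K$-invariant, so only the trivial and the common constituents contribute. The last assertion is the Cauchy--Schwarz inequality. \qed

Suppose now that $K$ has exactly two orbits $\G$ and $\O\setminus\G$, and set $N=|\O|/|\G|$. Then $\langle1_H^G,1_K^G\rangle=2$. So there is a unique common constituent, with character $\chi$ say, and it has multiplicity one in both. We take $\De_1=\G$, $\De_0=\O\setminus\G$, and let $f$ be the characteristic function of $\G$. Then $\sigma=1/(N-1)$, and Lemma~\ref{average} becomes
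\begin{equation}\label{mean}
\frac1{|G|}\sum_{g\in G}\frac{|\G^{c^g}\cap\G|}{|\G|}=\frac1N+\Big(1-\frac1N\Big)\frac{\chi(c)}{\chi(1)}.
\end{equation}

\begin{prop}\label{two}
Suppose that $H$ and $K$ have UC-factorizations, that $K$ has two orbits as above, and that $N$ is an integer. Suppose that each prime $\ell\mid N$ satisfies one of the following:
\begin{itemize}
\item[\rm(a)] $\b(C)\le1/\ell$ for some subgroup $C$ of order $\ell$;
\item[\rm(b)] $\sum_{1\ne c\in C}\chi(c)\le\chi(1)/\ell^2$ for some subgroup $C$ of order $\ell$;
\item[\rm(c)] $\ell\nmid|H||K|$.
\end{itemize}
Then $\ld(G)\le\ld(H)+\ld(K)+\log_2N$.
\end{prop}
\demo In Theorem~\ref{crit} we have $M_i\le N/\ell_i$. So it suffices to find, for each prime $\ell\mid N$, a subgroup $C$ of order $\ell$ with
\begin{equation}\label{need}
\b(C)+\Big(1-\frac1\ell\Big)\frac{N-\ell}{N-1}<1.
\end{equation}
This is clear in case (a). In case (b), Eq(\ref{mean}) allows us to replace $C$ by a conjugate with $\b(C)<(\ell-1)/N+1/\ell^2$. Since
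$$\frac\ell N+\frac{N-\ell}{N-1}=1+\frac{N-\ell}{N(N-1)}\le1+\frac1\ell,$$
the left side of Eq(\ref{need}) is less than $(1-1/\ell)(1+1/\ell)+1/\ell^2=1$.

In case (c), both permutation modules are projective in characteristic $\ell$. So the projective cover of the trivial module is a summand of each. Its ordinary character is therefore $1$ or $1+\chi$, and it vanishes on elements of order $\ell$. Such elements exist, since $\ell$ divides $|\O|$. Hence $\chi(c)=-1$ for all of them, and (b) holds. \qed

\begin{cor}\label{2tr}
A $2$-transitive permutation group has a UC-factorization provided that its point stabilizer has one.
\end{cor}
\demo Take $K=H$ and $\G=\{\a\}$. For each prime $\ell$ dividing $|\O|$, some subgroup $C$ of order $\ell$ moves $\a$. Then $\b(C)=0$. \qed

\section{$T$ is a classical group}

\begin{theorem}\label{classical}
Assume $(*)$. If $T$ is a classical simple group, then $\ld(T)<\infty$.
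\end{theorem}
\demo Corollary~\ref{2tr} applies to $\PSL(n,q)$ and $\PSU(3,q)$. The groups in the table below have factorizations $T=HK$ by \cite[Theorem A]{LPS}, so Lemma~\ref{ext}(2) applies to them. Here $P_i$ is the stabilizer of a totally singular $i$-space and $N_1$ is that of a nonsingular point. In the third row the point has orthogonal complement of minus type.
$$\begin{array}{|l|c|l|}\hline
T&H&K\\ \hline
\PSp(2m,q),\ m\ge2&P_1&\text{normalizer of }\PSL(2,q^m)\\
\PSU(2m,q),\ m\ge2&N_1&\text{normalizer of }\PSp(2m,q)\\
\O(2m+1,q),\ m\ge3,\ q\text{ odd}&N_1&P_m\\
\PO^+(2m,q),\ m\ge4&N_1&P_m\\
\PO^-(2m,q),\ m\ge5\text{ odd}&P_1&\text{subgroup of type }\mathrm{GU}(m,q)\\ \hline
\end{array}$$

It remains to treat $G=\SU(k,q)$ with $k\ge5$ odd, and $G=\O^-(2k,q)$ with $k\ge4$ even. Let $\O$ be the set of singular points, let $\G$ be the set of points of a maximal totally singular subspace, and let $K$ be the stabilizer of $\G$. By the Bruhat decomposition, $K$ has two orbits on $\O$. In both cases $N=|\O|/|\G|=q^k+1$. Lemmas~\ref{small} and \ref{large} below show that every prime $\ell\mid N$ satisfies (a) or (b) of Proposition~\ref{two}. Hence $\ld(T)\le\ld(G)<\infty$. \qed

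In the next two lemmas we keep the notation of the last paragraph, and $W$ is the natural module of $G$.

\begin{lem}\label{small}
Let $\ell$ be a prime dividing both $N$ and $q+1$. Then $\b(C)=0$ for some $C\le G$ of order $\ell$.
\end{lem}
\demo Since $G$ is transitive on the maximal totally singular subspaces, it is enough to find one of them whose images under $C$ meet pairwise trivially.

(1) Let $G=\SU(k,q)$ with $k=2m+1$, and let $h$ be the Hermitian form. Write $W=U\perp U'\perp\langle w\rangle$ with $\dim U=\dim U'=m$. Choose a linear bijection $\varphi:U\to U'$ with $h(\varphi x,\varphi y)=-h(x,y)$. Its graph is a maximal totally singular subspace. Let $\zeta\in\FF_{q^2}$ have order $\ell$, and let $c\in G$ act as $1,\zeta,\zeta^{-m}$ on the three summands. The images of the graph under $\langle c\rangle$ are the graphs of the maps $\zeta^j\varphi$, and these meet pairwise trivially.

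(2) Let $G=\O^-(2k,q)$. Since $k$ is even, $\ell=2$ and $q$ is odd. Write $W$ as an orthogonal sum of hyperbolic planes $\langle e_i,f_i\rangle$, $1\le i\le k-1$, and an anisotropic plane. Let $c$ interchange $e_i$ and $f_i$ for all $i$, and act as a reflection on the anisotropic plane. Then $c$ is an involution and a product of $k$ reflections. The anisotropic plane represents both square classes, so the last reflection can be chosen to make the spinor norm trivial. Then $c\in G$, and $c$ maps $\langle e_1,\dots,e_{k-1}\rangle$ to $\langle f_1,\dots,f_{k-1}\rangle$. \qed

\begin{lem}\label{large}
Let $\ell$ be a prime dividing $N$ but not $q+1$. Then there is $C\le G$ of order $\ell$ with $\chi(c)<0$ for all $1\ne c\in C$.
\end{lem}
\demo Identify $W$ with $E=\FF_{q^{2k}}$. For $x\in E$ set $y=x^{q^k+1}\in\FF_{q^k}$, and let $\mathrm{Tr}$ be the trace from $\FF_{q^k}$ to $\FF_q$. In the orthogonal case we use the quadratic form $\mathrm{Tr}(y)$. In the unitary case we use the form $h(x,x')=\mathrm{Tr}_{E/\FF_{q^2}}(x\,x'^{\,q^k})$. In both cases $x$ is singular if and only if $\mathrm{Tr}(y)=0$.

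Let $C\le E^*$ have order $\ell$. It acts on $W$ by isometries. Our assumptions give $\ell\nmid 2(q^2-1)$, so $C\le G$ and $C\cap\FF_{q^2}=1$. Fix $1\ne c\in C$. Then $c$ fixes no point of $\O$.

Set $d=1$ in the orthogonal case and $d=2$ in the unitary case. We claim that ``$x$ is singular and $cx\perp x$'' imposes $d+1$ independent $\FF_q$-linear conditions on $y$. In the orthogonal case the conditions are
$$\mathrm{Tr}(y)=\mathrm{Tr}((c+c^{-1})y)=0,$$
and $c+c^{-1}\notin\FF_q$. In the unitary case they are
$$\mathrm{Tr}(y)=0,\qquad \mathrm{Tr}_{E/\FF_{q^2}}(cy)=0.$$
A dependence would give $a+bc+b^qc^{-1}=0$ for some nonzero $(a,b)\in\FF_q\times\FF_{q^2}$. Then $c$ would have degree at most $2$ over $\FF_{q^2}$. As $k$ is odd, this forces $c\in\FF_{q^2}$, a contradiction.

The map $x\mapsto y$ has fibres of equal size on $E^*$. So the proportion of points of $\O$ that are perpendicular to their image under $c$ is
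$$\frac{q^{k-1-d}-1}{q^{k-1}-1}<q^{-d}.$$
Let $P,P'$ be distinct perpendicular singular points. Passing to $P^\perp/P$, we see that $P'$ lies in a proportion $1/(q^{k-d}+1)$ of the maximal totally singular subspaces through $P$. The left side of Eq(\ref{mean}) is the probability that $P^c\in\G'$, for a uniformly random pair consisting of such a subspace $\G'$ and a point $P\in\G'$. It is therefore less than $1/(q^k+q^d)<1/N$, and so $\chi(c)<0$. \qed

\section{$T$ is an exceptional group}

\begin{theorem}\label{exceptional}
Assume $(*)$. If $T$ is an exceptional simple group of Lie type other than $E_7(q)$, $E_8(q)$ and ${}^2F_4(2)'$, then $\ld(T)<\infty$.
\end{theorem}
\demo The groups $\Sz(q)$ and $\Ree(q)$ are $2$-transitive with solvable point stabilizers, so Corollary~\ref{2tr} applies. The groups $G_2(2)'$ and $\Ree(3)'$ are classical. All other cases are covered by Lemmas~\ref{five} and \ref{ree} below. \qed

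\subsection{$T=G_2(q)$, ${}^3D_4(q)$, $F_4(q)$ or $E_6^\e(q)$}

Here $E_6^+=E_6$ and $E_6^-={}^2E_6$. Let $\O$ be the set of long root subgroups of $G=T$, so that $H$ is a parabolic subgroup. Let $K$ be the standard subgroup shown in the following table, and let $\G\subseteq\O$ be its class of long root subgroups.
$$\begin{array}{|c|c|c|c|}\hline
T&K&|\G|&N=|\O|/|\G|\\ \hline
G_2(q)&\SL(3,q)&(q+1)(q^2+q+1)&q^2-q+1\\
{}^3D_4(q)&G_2(q)&(q+1)(q^4+q^2+1)&q^4-q^2+1\\
F_4(q)&\mathrm{Spin}(9,q)&(q^8-1)(q^4+q^2+1)/(q-1)&q^4-q^2+1\\
E_6^\e(q)&F_4(q)&(q^{12}-1)(q^4+1)/(q-1)&q^6+\e q^3+1\\ \hline
\end{array}$$
Over $\CC$, the corresponding pairs occur among the shared orbit pairs of Brylinski and Kostant \cite{BK}. We do not claim the next lemma as new, but we include a proof that is valid in every characteristic.

\begin{lem}\label{orbits}
In each row of the table, $K$ is transitive on $\O\setminus\G$.
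\end{lem}
\demo It suffices to find a $K$-orbit of length $(N-1)|\G|$ outside $\G$.

\medskip
{\it Case 1: $T=G_2(q)$ or ${}^3D_4(q)$.}

\medskip
Then $\O$ is the point set of a generalized hexagon of order $(q,t)$, and $\G$ is a subhexagon of order $(q,t_0)$, where $(t,t_0)=(q,1)$ or $(q^3,q)$; see \cite{VM}. Fix $x\in\G$. The lines through $x$ form a projective line $\PG(1,t)$. On it $K_x$ induces a split torus of $\PGL(2,q)$ in the first case, and $\PGL(2,q)$ in the second. So $K_x$ is transitive on the $t-t_0$ lines through $x$ that are not lines of $\G$.

Let $y\in\G$ be collinear with $x$. The root subgroup $y\le K$ fixes each of these $t-t_0$ lines, and acts regularly on its $q$ points other than $x$. Hence the points outside $\G$ that have a neighbor in $\G$ form a single $K$-orbit. No such point has two neighbors in $\G$, because the hexagon contains no ordinary $j$-gon with $j\le5$. So the orbit has length $q(t-t_0)|\G|=(N-1)|\G|$.

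\medskip
For the other two cases we use the following properties of the long root geometry \cite{Coo}. Two distinct points $x,y$ are collinear, polar, special or opposite. They commute precisely in the first two cases. A special pair has the unique common neighbor $[x,y]$, and an opposite pair has none. A polar pair lies in a unique symplecton. The symplecta are quadrics, of type $Q(6,q)$ for $F_4(q)$ and $Q^\e(7,q)$ for $E_6^\e(q)$, and any two noncollinear points of a symplecton are polar.

\medskip
{\it Case 2: $T=E_6^\e(q)$.}

\medskip
Here $K$ is the centralizer of an involutory graph automorphism $\tau$. Each of the $|\G|$ symplecta of $K$ is a hyperplane section $v^\perp$ of a $\tau$-invariant symplecton $\Sigma$ of $T$, where $v$ is nonsingular. On $\Sigma$, the automorphism $\tau$ acts as the reflection in $v$, and $K_\Sigma$ induces a group containing $\O(7,q)$. So $K_\Sigma$ is transitive on the $q^6+\e q^3$ points of $\Sigma$ outside $v^\perp$.

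For such a point $z$, the points $z$ and $z^\tau$ are distinct and noncollinear. Hence $z\notin\G$, and $z$ determines $\Sigma$. Thus $|z^K|=(q^6+\e q^3)|\G|$, as required.

\medskip
{\it Case 3: $T=F_4(q)$.}

\medskip
Identify $\G$ with the set of lines of the quadric $Q(8,q)$. Two members of $\G$ commute if and only if the lines meet or are perpendicular. The lines in a singular solid $U$ form a Klein quadric $Q^+(5,q)$, which is the hyperplane section $\G\cap\Sigma_U$ of a symplecton $\Sigma_U$. (In the usual coordinates, one such symplecton is spanned by the root subgroups for $\epsilon_i+\epsilon_j$ and $\frac12(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4)$.) The group induced by $K_U$ contains $\O^+(6,q)$, and so it is transitive on the $q^5-q^2$ points $z\in\Sigma_U\setminus\G$. The neighbors of $z$ in $\G\cap\Sigma_U$ form a nondegenerate linear complex $A$ of lines of $U$.

Suppose that $z$ also lies in $\Sigma_{U'}$ with $U'\ne U$. The corresponding complex in $U'$ contains a line $y'\not\subseteq U$. Then $y'\cap U$ is at most a point, and $y'^\perp\cap U$ is at most a plane. The complex $A$ has $(q+1)(q^2+1)$ lines, with $q+1$ through each point and $q+1$ in each plane. So some $y\in A$ neither meets $y'$ nor is perpendicular to it. Since $z$ is a common neighbor of $y$ and $y'$, this pair is special and $z=[y,y']\in\G$, a contradiction.

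Thus $z$ determines $U$, and
$$|z^K|=(q+1)(q^2+1)(q^3+1)(q^4+1)(q^5-q^2)=(q^4-q^2)|\G|.$$
This completes the proof. \qed

\begin{lem}\label{five}
Assume $(*)$. If $T=G_2(q)$ with $q\ge3$, ${}^3D_4(q)$, $F_4(q)$ or $E_6^\e(q)$, then $\ld(T)<\infty$.
\end{lem}
\demo We apply Proposition~\ref{two}. The integer $N$ is the cyclotomic value $\Phi_j(q)$, where $j=6,12,12,9,18$ for $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, respectively. The Levi factor of $H$ has type $A_1(q)$, $A_1(q^3)$, $C_3(q)$, $A_5(q)$, ${}^2A_5(q)$, respectively. If $\ell\mid N$ and $\ell\ne3$, then $q$ has order $j$ modulo $\ell$. So $\ell\nmid|H||K|$, and (c) holds. As $3\nmid\Phi_{12}(q)$, only two cases with $\ell=3$ remain.

\medskip
(1) Suppose that $T=G_2(q)$ with $q\equiv2\pmod3$, so $q\ge5$. The nontrivial constituents of $\CC\O$ have degrees
$$\tfrac16q(q+1)^2(q^2+q+1),\qquad \tfrac12q(q+1)^2(q^2-q+1),\qquad \tfrac13q(q^4+q^2+1)$$
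by \cite[Section 6.5]{BCN}. The first is the least, so $\chi(1)>18(q+1)^2$. There is an element $c$ of order $3$ with $|C_T(c)|=q(q^2-1)(q+1)$; see \cite[Table 4.7.3A]{GLS}. Hence $|\chi(c)|\le|C_T(c)|^{1/2}<(q+1)^2$, and (b) holds.

\medskip
(2) Suppose that $T=E_6^\e(q)$. The elements of order $3$ generate $T$, so one of them, say $c$, does not normalize $K$. Every member of $\G\cap\G^c$ lies in the proper subgroup $J=K\cap K^c$ of $K$. The proportion of the long root elements of $K$ that lie in $J$ equals their fixed point ratio on the cosets of $J$. By \cite[Theorem 1]{LLS}, a nonidentity element of $F_4(q)$ has fixed point ratio at most $1/(q^4-q^2+1)\le1/13$ in every nontrivial transitive action. Therefore $\b(\langle c\rangle)\le2/13$, and (a) holds. \qed

\subsection{$T={}^2F_4(q)$}

\begin{lem}\label{ree}
Assume $(*)$. If $T={}^2F_4(q)$ with $q\ge8$, then $\ld(T)<\infty$.
\end{lem}
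\demo Let $\O$ be the point set of the Ree--Tits octagon of order $(s,t)=(q,q^2)$, and let $K$ be the stabilizer of a line. Set $u=st=q^3$ and $r=\sqrt{2q}$. The $K$-orbits on $\O$ are $D_0,D_1,D_2,D_3$, where $D_j$ consists of the $(s+1)u^j$ points at distance $2j+1$ from the line in the incidence graph. We apply Theorem~\ref{crit} with $\De_0=D_3$ and $\De_1=D_2$. Then
$$\sigma=\frac{1+u+u^2}{u^3}<\frac1{q^3-1}.$$

{\it Step 1: Find the functions $f$.}

\medskip
Define $(Bf)(x)=\sum_{L\ni x}\sum_{y\in L}f(y)$, where $L$ runs over the lines through $x$. As $T$ is distance-transitive on the point graph, the eigenspaces of $B$ are irreducible and pairwise nonisomorphic. If $f$ takes the value $f_j$ on $D_j$, then
$$\begin{array}{l}
(Bf)_0=(s+t+1)f_0+uf_1,\\
(Bf)_j=f_{j-1}+(s+t)f_j+uf_{j+1}\quad(j=1,2),\\
(Bf)_3=f_2+(s+t+u)f_3.
\end{array}$$
For $a\in\{0,qr,-qr\}$, set
$$f=(1+a+a^2-u,\ 1+a,\ 1,\ 0),\qquad N=u+1-a.$$
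Since $a^3=2ua$, the formulas give $Bf=(s+t+a)f+1$. It follows that $f-\frac1N$ is an eigenvector with eigenvalue $s+t+a$. These three vectors and the constants span the $K$-invariant functions. So there are exactly three common constituents, each of multiplicity one in both permutation characters, and (2) of Theorem~\ref{crit} holds for each.

\medskip
{\it Step 2: Estimate $\b(C)$.}

\medskip
By \cite[Section 6.5]{BCN}, the three constituents have degrees
$$\tfrac12q^2(q^2+1)(q^6+1),\qquad \tfrac14q^2(q+1)(q^3+1)(q\mp r+1)(q^3\pm qr+1),$$
all greater than $q^9$. A nonidentity element $c$ of odd order has $|C_T(c)|\le|\SU(3,q)|<q^8$ by \cite{Sh}. Thus $|\chi(c)|/\chi(1)<q^{-5}$ for each of the three characters. Apply Lemma~\ref{average} to $\De_1$ and $\O\setminus\De_0$, noting that $|\O\setminus\De_0|<4|\De_1|$. For every odd prime $\ell$ dividing $|T|$, we obtain a subgroup $C$ of order $\ell$ with
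$$\b(C)\le(\ell-1)(\sigma+2q^{-5}).$$

{\it Step 3: Verify Eq(\ref{key}).}

\medskip
The three values of $N$ are the odd numbers
$$\begin{array}{l}
q^3+1=(q+1)(q^2-q+1),\\
q^3\pm qr+1=(q\mp r+1)(q^2\pm qr+q\pm r+1),
\end{array}$$
and they divide $|T|$. Each displayed factor lies strictly between $1$ and $2q^2$. Order the prime factors of $N$ so that $\ell_w$ is the least. Then $N/\ell_w$ is at least the second displayed factor. Hence for all $i$,
$$(\ell_i-1)M_i\le N-N/\ell_w\le q^3-q^2+q.$$
With $C_i$ as in Step 2, the left side of Eq(\ref{key}) is at most
$$(\ell_i-1)M_i\sigma+2\ell_iq^{-5}<\frac{q^3-q^2+q}{q^3-1}+\frac4{q^3}<1.$$
So Theorem~\ref{crit} applies. \qed

\section{$T$ is a sporadic group or ${}^2F_4(2)'$}

\begin{theorem}\label{sporadic}
Assume $(*)$. If $T={}^2F_4(2)'$, or $T$ is a sporadic group not in $\mathcal{E}$, then $\ld(T)<\infty$.
\end{theorem}
\demo Corollary~\ref{2tr} applies to the five Mathieu groups, to $\mathrm{HS}$ with stabilizer $\PSU(3,5).2$, and to $\mathrm{Co}_3$ with stabilizer $\mathrm{McL}.2$. Lemma~\ref{ext}(2) applies to the following factorizations from \cite[Table 6]{LPS}:
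$$\begin{array}{ll}
\mathrm{J}_2=\PSU(3,3)\,(A_5\times D_{10}),&\mathrm{He}=(\Sp(4,4).2)\,(7^2{:}\SL(2,7)),\\
\mathrm{Ru}={}^2F_4(2)\,\PSL(2,29),&\mathrm{Suz}=G_2(4)\,\PSU(5,2),\\
\mathrm{Fi}_{22}={}^2F_4(2)'\,(2.\PSU(6,2)),&\mathrm{Co}_1=\mathrm{Co}_3\,(3.\mathrm{Suz}.2).
\end{array}$$
For the last two groups we use Proposition~\ref{two} and the data in \cite{Atlas}.

\medskip
(1) Let $T=\mathrm{McL}$, $H=\PSU(4,3)$, and let $K=3^{1+4}{:}2S_5$ be the stabilizer of a $5$-clique in the McLaughlin graph. The permutation characters are
$$1a+22a+252a\quad\text{and}\quad 1a+252a+4500a+5103a+5544a.$$
So $K$ has two orbits, of lengths $5$ and $270$, and $N=55$. The prime $11$ satisfies (c). The character $\chi=252a$ takes the value $2$ on elements of order $5$, and $8<252/25$. So the prime $5$ satisfies (b).

\medskip
(2) Let $T={}^2F_4(2)'$, let $H$ be the solvable maximal subgroup of order $2^{11}\cdot5$, and let $K=\PSL(3,3){:}2$. The permutation characters are
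$$1a+78a+351a+650a+675a\quad\text{and}\quad 1a+351a+624ab.$$
So $K$ has two orbits on the $1755$ points. As $|K|=2^5\cdot351$ and $(|H|,351)=1$, each length is $351$ times a power of $2$. Hence the lengths are $351$ and $1404$, and $N=5$. The character $\chi=351a$ takes the value $1$ on elements of order $5$, and $4<351/25$. So (b) holds. \qed

\section{An upper bound of $\ld(G)$}

The following lemma completes the proof of Theorem~\ref{main}.

\begin{lem}\label{length}
If $G$ has no composition factor in $\mathcal{E}$, then $\ld(G)=O((\log|G|)^2)$.
\end{lem}
\demo By Lemma~\ref{ext}(1), $\ld(G)$ is at most the sum of $\ld(T)$ over the composition factors $T$ of $G$. So we may assume that $G=T$ is nonabelian simple. Finitely many groups can be ignored. The construction in \cite[Section 5.2]{KMNS} gives $\ld(A_n)\le2n$.

Consider $\SL(n,q)$ acting on points. In the proof of Corollary~\ref{2tr}, we may take for $K$ any subgroup of $H$ that is transitive on $\O\setminus\{\a\}$. One such subgroup is the unipotent radical of $H$ extended by a Singer cycle of $\GL(n-1,q)$. It is solvable, of order less than $q^{2n}$. Therefore
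$$\ld(\SL(n,q))\le\ld(\SL(n-1,q))+O(n\log q),$$
and $\ld(\PSL(n,q))=O(n^2\log q)$. The first row of the table in Section 3 then gives the same bound for $\PSp(n,q)$.

For a unitary or orthogonal group of dimension $n$, Section 3 gives $\ld(T)\le\ld(H)+\ld(K)+O(n\log q)$. Up to solvable sections, which contribute $O(n\log q)$, the group $H$ is respectively a unitary or an orthogonal group of dimension $n-1$ or $n-2$. (For even $q$, an orthogonal group of odd dimension is symplectic.) If $T$ is unitary, then the nonabelian composition factor of $K$ is linear or symplectic. So $\ld(K)=O(n^2\log q)$ and $\ld(T)=O(n^3\log q)$. If $T$ is orthogonal, then that factor is linear or unitary. So $\ld(K)=O(n^3\log q)$ and $\ld(T)=O(n^4\log q)$. Since $\log|T|$ has order of magnitude $n^2\log q$, the lemma holds for classical groups.

Finally, for an exceptional group, Section 4 gives $\ld(T)\le3(\ld(H)+\ld(K)+\log_2|T|)$. After a bounded number of such steps, only solvable groups and classical groups of bounded dimension over fields of order at most $q^3$ remain. Hence $\ld(T)=O(\log q)$. \qed

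\end{document}
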